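\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\bpr}{\noindent\textbf{Proof}: }
\newcommand{\epr}{~$\blacksquare$\medskip}

\title{Haagerup subalgebras of $L(\Z^{n+1}\rtimes_{\rho_n}GL_2(\Z))$}
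\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_n$ be the semi-direct product of $GL_2(\Z)$ with the group $\Z^{n+1}$ of integral binary forms of degree $n\geq1$. We determine which von Neumann subalgebras of $L(G_n)$ have the Haagerup property, with no assumption on their position. A subalgebra without amenable direct summand is either transverse to $L(\Z^{n+1})$, and then it is Haagerup and strongly solid, or it has a corner with a rigid Cartan subalgebra. In particular, every subfactor of $L(\Z^2\rtimes SL_2(\Z))$ either has the Haagerup property or has a Cartan subalgebra with the relative property (T). This extends Ioana's dichotomy for the subfactors containing $L(\Z^2)$, as well as the results of Jiang--Skalski and Valette on subgroups.
\end{abstract}

\section{Introduction}

A finite von Neumann algebra cannot have the Haagerup property if it contains a diffuse subalgebra with the relative property (T), also called a \emph{rigid} subalgebra \cite{Pop}. In general this is not the only obstruction \cite{CI}. Given a group or a factor, one would like to know which of its subgroups or subalgebras are Haagerup, and whether relative property (T) accounts for all the others.

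For $n\geq1$, let $\rho_n$ be the action of $GL_2(\Z)$ on the group $P_n(\Z)\simeq\Z^{n+1}$ of integral binary forms of degree $n$, and set
$$G_n=P_n(\Z)\rtimes_{\rho_n}GL_2(\Z),\qquad M=L(G_n),\qquad A=L(P_n(\Z)).$$
The maximal Haagerup subgroups of $\Z^2\rtimes SL_2(\Z)$ were classified by Jiang and Skalski \cite{JS}, and those of $G_n$ by Valette \cite{Val}. Both classifications rest on a result of Burger \cite{Bur} and on the following dichotomy.

\begin{Thm}[see \cite{JS}, and sections 3 and 4 of \cite{Val}]\label{groups}
Let $H$ be a non-amenable subgroup of $G_n$. Either $H\cap P_n(\Z)$ is trivial, and $H$ is Haagerup; or it has finite index in $P_n(\Z)$, and $H$ is not Haagerup.
\end{Thm}

Much less is known about subalgebras. The central result is due to Ioana.

\begin{Thm}[Theorem 0.1 in \cite{Ioa}]\label{ioana}
Let $N$ be a subfactor of $L(\Z^2\rtimes SL_2(\Z))$ which contains $L(\Z^2)$. Then either $N$ is hyperfinite, or $L(\Z^2)$ is rigid in $N$.
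\end{Thm}

Jiang and Skalski used it to produce maximal Haagerup subalgebras. Later, the subalgebras containing $L(SL_2(\Z))$ were studied by Jiang \cite{Jia}, and those normalized by the whole group by Jiang and Liu \cite{JL}. In all these results the subalgebra is assumed to be in a special position. Our aim is to remove every such assumption, a problem which we believe goes back to \cite{Ioa}.

Denote by $u_\gamma$, $\gamma\in GL_2(\Z)$, the canonical unitaries of $M$. We call a von Neumann subalgebra $N\subset M$, not necessarily unital, \textbf{transverse} if
$$\|E_A(u_\gamma^*x_j)\|_2\longrightarrow0$$
for every $\gamma$ and every bounded sequence $(x_j)$ in $N$ tending weakly to $0$. For example, $L(H)$ is transverse if and only if $H\cap P_n(\Z)$ is trivial. We write $\prec$ for Popa's intertwining relation in $M$. Here is our main result.

\begin{Thm}\label{main}
Fix $n\geq1$. Let $N$ be a non-zero von Neumann subalgebra of $L(G_n)$ without amenable direct summand. Exactly one of the following holds.
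\begin{enumerate}
\item $N$ is transverse. In this case $N$ is Haagerup and strongly solid.
\item $A\prec N$, and there is a non-zero projection $p\in N$ such that $pNp$ has a rigid Cartan subalgebra.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{cor1}
A von Neumann subalgebra of $L(G_n)$ is Haagerup if and only if none of its non-zero corners has a diffuse rigid subalgebra. A $II_1$ subfactor of $L(G_n)$ is of exactly one of three kinds:
\begin{enumerate}
\item it is hyperfinite;
\item it is non-amenable, Haagerup and strongly solid;
\item it has a rigid Cartan subalgebra.
\end{enumerate}
\end{Cor}

Thus a non-amenable subfactor is Haagerup if and only if it has no Cartan subalgebra. We also get a counterpart of the two families of maximal Haagerup subgroups found in \cite{JS,Val}.

\begin{Cor}\label{cor2}
Let $Q$ be a unital von Neumann subalgebra of $L(G_n)$.
\begin{enumerate}
\item If $Q\cap A$ is diffuse, then $Q$ is Haagerup if and only if it is amenable, and maximal Haagerup if and only if it is maximal amenable.
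\item If $Q$ has no amenable direct summand, then $Q$ is maximal Haagerup if and only if it is maximal among transverse subalgebras.
\end{enumerate}
\end{Cor}

Theorem \ref{groups} comes from the irreducibility of $\rho_n$, applied to the invariant subgroup $H\cap P_n(\Z)$. For a subalgebra, the failure of transversality does not provide an intersection with $A$, nor any element normalizing $A$. We construct instead a measure on the dual torus, with values in the predual of $N$, which is locally almost equivariant under a non-amenable family of affine maps. We then prove a measure rigidity statement for it. Its entropy at small scales defines a convex function on the hyperbolic plane, and non-amenability forces this function to be constant on two crossing geodesics. The resulting equalities of relative entropies make the tangent measures Gaussian. Two arguments in the style of relative property (T) finish the proof.

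For scalar measures invariant under a group of matrices, such rigidity is contained in \cite{BFLM,BQ}; we do not use these results. Averaging entropy over scales is a method from fractal geometry \cite{HS}, and product structure as a source of rigidity appears in \cite{EK}. Our Proposition \ref{gauss} is a non-commutative version of the Kac--Bernstein and Darmois--Skitovich theorems.

Section 2 collects prerequisites and deals with transverse subalgebras. The measure is constructed in section 3. Section 4 contains the arguments of relative property (T) type, and section 5 the entropy argument. Theorem \ref{main} and its corollaries are proved in section 6.

\section{Generalities}

\subsection{Notation}

Set $\Gamma=GL_2(\Z)$, $d=n+1$ and $V=P_n(\R)^*$. The dual group of $P_n(\Z)$ is a torus $X$. We identify it with a fundamental parallelepiped in $V$, and normalize Lebesgue measure by $|X|=1$. So $A=L^\infty(X)$ and $M=A\rtimes\Gamma$. Each $\gamma\in\Gamma$ acts linearly on $V$ and piecewise affinely on $X$. Traces on finite algebras are denoted by $\tau$, and $\omega$ is a free ultrafilter on the integers.

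Let $\Sp=\mathbb P^1(\C)$. A non-zero $l\in P_n(\R)$ is a product of $n$ complex linear forms. Let $\nu_l\in\Prob(\Sp)$ be the average of the corresponding Dirac masses. As $V$ is isomorphic to $P_n(\R)$ up to a character, we also get $\nu_v$ for $v\in V\setminus\{0\}$. These measures depend continuously and equivariantly on the lines $\R l$ and $\R v$.

The map $\Gamma\to PGL_2(\C)$ has finite kernel and discrete image. Therefore $\Gamma$ acts properly on triples of distinct points of $\Sp$, and its action on $\Sp$, hence on $\Prob(\Sp)$, is topologically amenable (see chapters 4 and 5 of \cite{BO}).

\subsection{Haagerup property and rigidity}

A finite von Neumann algebra is \emph{Haagerup} if its identity is a pointwise $\|\cdot\|_2$-limit of normal, subunital, subtracial, completely positive maps which are compact on $L^2$ \cite{Jol}.

An inclusion $B\subset Q$ is \emph{rigid} if, whenever $\eta_j$ are asymptotically tracial and asymptotically central unit vectors in $Q$-bimodules, the distance from $\eta_j$ to the $B$-central vectors tends to $0$. Equivalently, normal, subunital, subtracial, completely positive maps which converge pointwise to the identity of $Q$ converge uniformly on the unit ball of $B$ (section 4 of \cite{Pop}).

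As $\Gamma$ is Haagerup, there are normalized positive definite functions $\phi_i\in c_0(\Gamma)$ tending pointwise to $1$. We write $\Theta_i(au_\gamma)=\phi_i(\gamma)au_\gamma$ for the associated maps on $M$.

\begin{Prop}\label{transverse}
A transverse subalgebra $N$ is Haagerup and strongly solid.
\end{Prop}

\bpr The maps $E_N\circ\Theta_i|_N$ tend to the identity. Fix one of them, say $\Theta$. By transversality it sends the unit ball to a precompact subset of $L^2(N)$. We upgrade this to compactness on $L^2$; compare \cite{DKP}.

Choose finite rank projections $F_k$ on $L^2(N)$ such that $(1-F_k)\Theta:N\to L^2(N)$ has norm at most $2^{-k-1}$. The little Grothendieck inequality \cite{Haa} gives $h_k\in L^1(N)_+$ with $\tau(h_k)\leq1$ and
$$\|(1-F_k)\Theta(y)\|_2^2\leq4^{-k}\tau(h_k(y^*y+yy^*)).$$
Let $p$ be the spectral projection of $\sum2^{-k}h_k$ for $[0,C]$. For $y\in pNp$ the right side is at most $2^{1-k}C\|y\|_2^2$. So $y\mapsto\Theta(pyp)$ is compact on $L^2(N)$. Since $p\to1$ as $C\to\infty$, the algebra $N$ is Haagerup.

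Let $Q\subset N$ be diffuse and amenable. Unitaries $y_j\in Q$ tending weakly to $0$ satisfy $\|E_A(ay_jb)\|_2\to0$ for all $a,b\in M$, so $Q\not\prec A$. As $\Gamma$ is hyperbolic, Theorem 1.4 of \cite{PV} then says that the normalizer of $Q$ generates an algebra which is amenable relative to $A$, hence amenable.\epr

\subsection{Relative entropy}\label{entropy}

We denote by $D(\psi\|\varphi)$ the Araki relative entropy of two normal states, and by $[\psi:\varphi]_t$ their Connes cocycle. We use standard modular theory \cite{Tak} and the following facts.
\begin{itemize}
\item $D$ decreases under composition with normal unital completely positive maps, and $0\leq D(\psi\|\varphi)\leq\log C$ if $\psi\leq C\varphi$. For a random state $\psi$ with mean $\bar\psi$, one has Donald's identity $\E D(\psi\|\varphi)=\E D(\psi\|\bar\psi)+D(\bar\psi\|\varphi)$. See chapter 5 of \cite{OP}.
\item (Petz \cite{Pet}) Let $\psi,\varphi$ be faithful, with $D(\psi\|\varphi)<\infty$. If their restrictions to a subalgebra have the same relative entropy as they do, then the restrictions also have the same Connes cocycle.
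\item (Raynaud \cite{Ray}) The Banach ultrapower of the predual of a von Neumann algebra is the predual of a von Neumann algebra. The $L^p$-spaces of the latter are the ultrapowers of the $L^p$-spaces of the former, compatibly with products and with powers of positive elements.
\end{itemize}

\begin{Lem}\label{cont}
Let $\psi_j\leq C\varphi_j$ be normal states on a von Neumann algebra, defining states $\psi,\varphi$ in the ultrapower. Then $D(\psi\|\varphi)=\lim_\omega D(\psi_j\|\varphi_j)$. Consequently, $D$ is uniformly norm continuous on the pairs satisfying $\psi\leq C\varphi$.
\end{Lem}

\bpr For any pair $\psi\leq C\varphi$, let $\theta$ be the spectral measure of the relative modular operator $\Delta_{\varphi,\psi}$ at the vector $\psi^{1/2}$. Then $\int t\,d\theta\leq1$, $\int t^{-1}d\theta\leq C$ and $D(\psi\|\varphi)=-\int\log t\,d\theta$. Moreover $\int t^sd\theta=\operatorname{tr}(\varphi^s\psi^{1-s})$ for $0<s<1$. So $s^{-1}(1-\operatorname{tr}(\varphi^s\psi^{1-s}))$ tends to $D(\psi\|\varphi)$ as $s\to0$, at a rate depending only on $C$. For fixed $s$, this expression passes to the ultrapower by Raynaud's theorem.\epr

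A \textbf{channel} is a positive linear map $\mu:L^1(V)\to\cM_*$, where $\cM$ is a von Neumann algebra, such that $\mu(f)(1)=\int f$. It \emph{has a density} on $E\subset V$ if there is a Bochner measurable $s:E\to\cM_*$ with $\mu(f)=\int f(u)s(u)\,du$ for $f\in L^1(E)$. For $x\in V$ and $r>0$, the rescaled channel is
$$\mu^{x,r}(f)=\mu\big(r^{-d}f((\cdot-x)/r)\big).$$

Let $g_\Sigma$ be the centred Gaussian density on $V$ with covariance $\Sigma>0$. Write $\E_{v\sim T}$ for the Gaussian average with covariance $T\geq0$, and $\e_k(u)=e^{ik(u)}$ for $k\in V^*$. Set $\mu_\Sigma(v)=\mu(g_\Sigma(\cdot-v))$ and, for $0<\Sigma\leq\Sigma'$,
$$\chi_\mu(\Sigma,\Sigma')=\E_{v\sim\Sigma'-\Sigma}\,D\big(\mu_\Sigma(v)\,\|\,\mu_{\Sigma'}(0)\big).$$
Monotonicity of $D$ under the adjoint map $\cM\to L^\infty(V)$ gives
\begin{equation}\label{bound}
0\leq\chi_\mu(\Sigma,\Sigma')\leq\tfrac12\log(\det\Sigma'/\det\Sigma).
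\end{equation}
In any linear coordinates, with $T=\Sigma'-\Sigma$, we have
$$g_\Sigma(\cdot-T^{1/2}u)\leq(\det\Sigma'/\det\Sigma)^{1/2}\,e^{|u|^2/2}\,g_{\Sigma'}.$$
So by Lemma \ref{cont} the integrands defining $\chi_\mu$ are locally equicontinuous in $(\Sigma,\Sigma',u)$, and they grow at most quadratically in $u$. It follows that $\chi_\mu$ is continuous, and that $\chi_\mu=\lim_\omega\chi_{\mu_j}$ if $\mu$ is the ultraproduct of channels $\mu_j$.

Let $T_1,T_2\geq0$ with $T_1+T_2<\Sigma$, and let $v_1\sim T_1$ and $v_2\sim T_2$ be independent. Put $v=v_1+v_2$ and
$$\psi_v=\mu_{\Sigma-T_1-T_2}(v),\qquad\psi^1_{v_1}=\E_{v_2}\psi_v,\qquad\psi^2_{v_2}=\E_{v_1}\psi_v,\qquad\varphi=\mu_\Sigma(0).$$
By Donald's identity,
\begin{align}
I_\mu(\Sigma;T_1,T_2)&:=\chi_\mu(\Sigma-T_1-T_2,\Sigma)-\chi_\mu(\Sigma-T_1,\Sigma)-\chi_\mu(\Sigma-T_2,\Sigma)\nonumber\\
&=\E_{v_1}\Big(\E_{v_2}D(\psi_v\|\psi^2_{v_2})-D(\psi^1_{v_1}\|\varphi)\Big)\ \geq\ 0.\label{ssa}
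\end{align}
Indeed the bracket is non-negative, by monotonicity for the inclusion of $\cM$ in the algebra of bounded $\cM$-valued functions of $v_2$.

Finally we describe how to \emph{reduce} a channel. Fix $\Sigma$ and cut $\cM$ by the support of $\varphi=\mu_\Sigma(0)$. Then $\mu(f)$ is faithful for every $f>0$. The cocycles $[\mu_{\Sigma/2}(v):\varphi]_t$ generate a $\sigma^\varphi$-invariant subalgebra with separable predual. The states $\mu_{\Sigma/2}(v)$ factor through the $\varphi$-preserving expectation onto it. So do all the $\mu(f)$, because the translates of a Gaussian are total in $L^1(V)$. Hence we may replace $\cM$ by this subalgebra without changing norms or relative entropies. We may also adjoin to it any countably generated subalgebra of the centre.

\section{An irreducible bimodule}

\emph{Until the end of section 5, $N$ is a subalgebra of $M$, with unit $q$, which has no amenable direct summand and is not transverse.}

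Write $L^2(M)=\bigoplus_\gamma u_\gamma L^2(A)=\ell^2(\Gamma)\otimes L^2(X)$. Let $R(a)$ be right multiplication by $a\in A$, let $U_\gamma$ be right multiplication by $u_\gamma^*$, and set $\beta_\gamma=\operatorname{Ad}U_\gamma$. The commutant of $R(A)$ is $\cB=B(\ell^2\Gamma)\ovt A$, with canonical trace
$$\Tr(y)=\sum_\gamma\langle\beta_\gamma(y)\hat1,\hat1\rangle.$$
On $qL^2(M)$, let $\cY$ be the von Neumann algebra generated by $N$ and $R(A)$, let $\cY'$ be its commutant and $Z$ its centre. These are $\beta$-invariant subalgebras of $q\cB q$. We write $c(y)\in Z$ for central supports.

\begin{Lem}\label{nomap}
Every positive $\Gamma$-equivariant linear map $\kappa:C(\Sp)\to Z$ is zero.
\end{Lem}

\bpr Suppose not. The element $\kappa(1)$ commutes with $N$ and with the right action of $M$, so it lies in $N'\cap qMq$. Cutting by a spectral projection $z\neq0$ of $\kappa(1)$ and normalizing, we get a unital map into $Zz$. The Gelfand spectrum of $Zz$ then maps continuously and equivariantly to $\Prob(\Sp)$. So $\Gamma$ acts amenably on it, and the full $C^*$-crossed product $Zz\rtimes\Gamma$ is nuclear.

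Therefore $Zz$ and the $U_\gamma$ generate an injective von Neumann algebra on $zL^2(M)$. Its commutant is injective, contains $Nz$, and is contained in $zMz$. Hence $Nz$ is amenable, a contradiction.\epr

The next proof uses the asymptotic directions of frequencies, as does Ozawa's proof of solidity \cite{Oza}.

\begin{Prop}\label{compact}
$\cY$ contains a non-zero projection of finite trace in $\cB$.
\end{Prop}

\bpr Let $\cL=L^2(A^\omega)\ominus L^2(A)$. The space $\bigoplus_\gamma u_\gamma\cL=\ell^2(\Gamma)\otimes\cL$ is an $M$-subbimodule of $L^2(M^\omega)$, and $\cB$ acts normally on it.

Choose a bounded weakly null sequence $(x_j)$ in $N$, and $\gamma_0\in\Gamma$, such that $\|E_A(u_{\gamma_0}^*x_j)\|_2$ is bounded below. For $\xi\in L^2(M)$, let $W\xi$ be the projection of $(x_j\xi)_j$ onto $\ell^2(\Gamma)\otimes\cL$. Then $W\hat1\neq0$, $W=qWq$, and $W$ commutes with the right action of $M$.

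For $b=(b_j)\in A^\omega\cap\cL$, the operator $T_b:\xi\mapsto\xi b$ intertwines the two actions of $\cB$. The operator $T_b^*W$ is the weak limit of $x_jR(b_j^*)$, so it belongs to $\cY$. The ranges of the $T_b$ are total, hence $W$ intertwines the two actions of $\cY'$.

For $f\in C(\Sp)$, consider the Fourier multiplier on $L^2(X)$ with symbol $\nu_l(f)$ at $l\in P_n(\Z)\setminus\{0\}$, and $0$ at $l=0$. Let $\pi(f)$ be the compression of its ultrapower to $\cL$. The map $\pi$ is positive, unital and equivariant. The multiplier has compact commutators with the characters of $X$, so $\pi(f)$ commutes with $A$. Therefore
$$\Psi_f(y)=W^*\,(1\otimes\pi(f))\,y\,W$$
defines a $Z$-linear map $\cY\to\cY$, which is positive for $f\geq0$. It satisfies $\beta_\gamma\Psi_f=\Psi_{\gamma f}\beta_\gamma$.

For $f\geq0$ and $y\in\cY_+$ we claim that
\begin{equation}\label{supports}
\bigvee_{a\in N}c\big(\Psi_f(a^*ya)\big)\geq c(y)\,c(\Psi_f(1)).
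\end{equation}
Indeed, if a projection $z\in Z$ is orthogonal to the left side, then $ya(1\otimes\pi(f)^{1/2})Wz=0$ for all $a\in N$. The same then holds for all $a\in\cY$. So $c(y)(1\otimes\pi(f)^{1/2})Wz=0$, which proves the claim.

Write $Z=L^\infty(\Omega)$. For $O\subset\Sp$ open, let $\Omega_O\subset\Omega$ represent the supremum of $c(\Psi_f(1))$ over $f\in C_c(O)_+$. Fix a countable $\Gamma$-invariant base of open sets. For $t\in\Omega$, let $S(t)$ be the complement of the union of the basic sets $O$ with $t\notin\Omega_O$. The map $S$ is equivariant. By compactness and partitions of unity, $S(t)\neq\emptyset$ almost everywhere on $c(W^*W)$.

If $S(t)$ had at most two points almost everywhere, the uniform measures on these sets would contradict Lemma \ref{nomap}. So there are $f_1,f_2,f_3\geq0$, with disjoint supports, such that $\prod_ic(\Psi_{f_i}(1))\neq0$. Applying (\ref{supports}) twice, we find $a,b\in N$ with
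$$y=\Psi_{f_3}\big(b^*\,\Psi_{f_2}(a^*\,\Psi_{f_1}(1)\,a)\,b\big)\neq0.$$
With $a,b$ fixed, $\langle y\hat1,\hat1\rangle$ is a positive trilinear form in $(f_1,f_2,f_3)$. It is therefore given by a finite measure $\theta$ on $\Sp^3$. As $\beta$ fixes $a$ and $b$, properness on distinct triples yields
$$\Tr(y)=\int\sum_\gamma\gamma f_1\otimes\gamma f_2\otimes\gamma f_3\;d\theta<\infty.$$
A spectral projection of $y$ does the job.\epr

Fix a separable, unital, weakly dense $C^*$-subalgebra $N_0\subset N$. Disintegrating over $X$ gives representations $\pi_x$ of $N_0$ with $\cY=\int^\oplus\pi_x(N_0)''\,dx$. By Proposition \ref{compact}, $\pi_x(N_0)''$ contains a non-zero finite rank projection, hence a minimal projection, for $x$ in a non-null set $X_0$. Choose measurably a unit vector $\zeta_x$ in the range of a minimal projection, and set $\zeta_x=0$ outside $X_0$.

Let $e\in\cY'$ be the projection onto $\cK=\overline{\cY\zeta}=\int^\oplus\cK_x\,dx$. For $x\in X_0$, the algebra $N_0$ acts irreducibly on $\cK_x$. So $e\cY'e=R(A)e$. Set
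$$\cC=N'\cap B(\cK),\qquad A_0=R(A)e\simeq L^\infty(X_0).$$
Then $\cC$ is semifinite and $A_0$ is maximal abelian in $\cC$. We fix a faithful normal semifinite trace on $\cC$.

A \textbf{move} is a triple $(\gamma,E,w)$ such that:
\begin{itemize}
\item $\gamma\in\Gamma$, the sets $E$ and $\gamma E$ lie in $X_0$, and $\gamma$ is given on $E$ by a single affine map of $V$;
\item $w\in\cC$ satisfies $w^*w=1_E$ and $waw^*=a\circ\gamma^{-1}$ for $a\in L^\infty(E)$.
\end{itemize}
It is a move \emph{in $X_1$} if $E\cup\gamma E\subset X_1$. The restriction of a move to a subset of $E$ is a move, and so is $(1,E,1_E)$.

\begin{Lem}\label{nofield}
Let $X_1\subset X_0$, and let $(\kappa_x)_{x\in X_1}$ be a measurable field of finite positive measures on $\Sp$. Suppose that $\kappa_{\gamma x}=\gamma\kappa_x$ almost everywhere on $E$, for every move $(\gamma,E,w)$ in $X_1$. Then $\kappa_x=0$ almost everywhere.
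\end{Lem}

\bpr Otherwise we may shrink $X_1$, keeping it non-null, and assume that the $\kappa_x$ are probability measures. The projection $e1_{X_1}$ is abelian in $\cY'$, and its central support $c$ satisfies $Zc=R(A)c\simeq L^\infty(X_1)$. So the field defines a positive unital map $\kappa:C(\Sp)\to Zc$.

Fix $\gamma$ and write $c\,\beta_\gamma^{-1}(c)=R(1_E)c$ with $E\subset X_1$. Then $\gamma E\subset X_1$ and $\beta_\gamma(c)c=R(1_{\gamma E})c$. The abelian projections $\beta_\gamma(e1_E)$ and $e1_{\gamma E}$ have the same central support, so a partial isometry $t\in\cY'$ carries the first to the second. After cutting $E$ into finitely many pieces, $tU_\gamma e1_E$ gives moves.

Thus $\kappa$ and $\beta_\gamma\circ\kappa\circ\gamma^{-1}$ agree on $\beta_\gamma(c)c$. These maps glue to a non-zero equivariant map $C(\Sp)\to Z$, contradicting Lemma \ref{nomap}.\epr

Normalize the trace of $N$ and identify $N_*$ with $L^1(N)$. Define a channel $m:L^1(V)\to N_*$ by
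$$m(f)(y)=\int_{X_0}f(x)\langle y_x\zeta_x,\zeta_x\rangle\,dx+\tau(y)\int_{V\setminus X_0}f.$$

\begin{Lem}\label{equiv}
\begin{enumerate}
\item The channel $m$ has no density on $X_0$.
\item Let $(\gamma,E,w)$ be a move and let $\varepsilon>0$. There are a countable partition $E=\bigsqcup E_\alpha$ and unitaries $y_\alpha\in N$ such that $\|(w^*\zeta)_x-(y_\alpha\zeta)_x\|\leq\varepsilon$ on $E_\alpha$. For almost every $x\in E_\alpha$ and all $f\in L^1(V)$,
\begin{equation}\label{almost}
\limsup_{r\to0}\big\|m^{\gamma x,r}(f\circ\gamma^{-1})-y_\alpha\,m^{x,r}(f)\,y_\alpha^*\big\|\leq2\varepsilon\|f\|_1.
\end{equation}
\end{enumerate}
\end{Lem}

\bpr 1. If there were a density, almost all the pure states $\langle\pi_x(\cdot)\zeta_x,\zeta_x\rangle$ of $N_0$ would extend to normal states of $N$. Then $N$ would have a type I direct summand.

2. For $x\in E$, both $\zeta_x$ and $(w^*\zeta)_x$ are unit vectors of $\cK_x$. By Kadison's transitivity theorem, a unitary of $N_0$ sends the first to the second. Approximating it from a countable norm dense set of unitaries gives the partition. It follows that $\|m(f\circ\gamma^{-1})-y_\alpha m(f)y_\alpha^*\|\leq2\varepsilon\|f\|_1$ for $f\in L^1(E_\alpha)$, where $\gamma$ acts affinely. This gives (\ref{almost}) at the density points of $E_\alpha$.\epr

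The next two sections show that $A_0$ contains a non-zero projection of finite trace in $\cC$.

\section{Relative property (T)}

The following lemma is Ioana's argument for Theorem \ref{ioana}, adapted to our setting.

\begin{Lem}\label{rigid}
Let $X_1\subset X_0$, and let $(\eta_j)$ be a bounded sequence of vectors in normal bimodules over $1_{X_1}\cC1_{X_1}$. Assume that $a\mapsto\lim_\omega\langle a\eta_j,\eta_j\rangle$ is normal on $L^\infty(X_1)$, and that $\lim_\omega\|w\eta_j-\eta_jw\|=0$ for every move in $X_1$. Then the distance from $\eta_j$ to the $L^\infty(X_1)$-central vectors tends to $0$ along $\omega$.
\end{Lem}

\bpr Let $\theta_j$ be the measure on $X_1\times X_1$ with $\theta_j(a\otimes b)=\langle a\eta_jb,\eta_j\rangle$. The square of the distance in question is $\theta_j\{x\neq x'\}$. By normality, there is a field of finite measures $\kappa_x$ on $\Sp$ such that
$$\int_E\kappa_x\,dx=\lim_\omega\int_{x\in E,\ x'\neq x}\nu_{x-x'}\,d\theta_j(x,x')\qquad(E\subset X_1).$$
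As $\eta_j$ asymptotically commutes with $1_E$, we may add the condition $x'\in E$ on the right.

For a move $(\gamma,E,w)$, the measure attached to $w\eta_jw^*$ is the image of $\theta_j|_{E\times E}$ under $\gamma\times\gamma$. Its distance to $\theta_j|_{\gamma E\times\gamma E}$ in total variation tends to $0$. Since $\gamma$ is affine on $E$, we get $\int_{\gamma E}\kappa_x\,dx=\gamma\int_E\kappa_x\,dx$, and likewise for all subsets of $E$. By Lemma \ref{nofield} the field is zero.\epr

We now exclude two extreme behaviours of $m$ at small scales. First, its local Fourier transform cannot stay large unless $A_0$ has a projection of finite trace.

\begin{Prop}\label{decay}
Assume that no non-zero projection of $A_0$ has finite trace. Fix $\Sigma>0$, and give $V$ the Euclidean structure for which $\Sigma=1$. Then
$$\lim_{K\to\infty}\ \limsup_{r\to0}\int_{X_0}\E_{k\sim K}\|m^{x,r}(g_\Sigma\e_k)\|\,dx=0.$$
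\end{Prop}

\bpr Since $A_0$ is maximal abelian, the assumption implies that $L^2(\cC)$ has no non-zero $A_0$-central vector.

Let $h\in L^1(\cC)_+$ be the density of the vector functional at $\zeta$. For a covariance $Q$, set $G_Q(y)=\E_{k\sim Q}(\e_ky\e_k^*)$ and $h_Q=G_Q(h)$. Each $h_Q$ induces Lebesgue measure on $A_0$. On $L^2(\cC)$, the $G_Q$ are positive self-adjoint contractions which preserve the positive cone, and $G_QG_{Q'}=G_{Q+Q'}$. Let $Q^\gamma$ be the image of $Q$ under $k\mapsto k\circ\gamma^{-1}$. For a move we have
\begin{equation}\label{cov}
wG_Q(y)w^*=G_{Q^\gamma}(wyw^*).
\end{equation}

\emph{Claim 1: for every move, $\|wh_{Q/r^2}^{1/2}-h_{Q^\gamma/r^2}^{1/2}w\|_2\to0$ as $r\to0$.}

Wide Gaussians are almost translation invariant, so $\|[\e_k,h_{Q/r^2}]\|_1\to0$ for each $k$. For $a\in A_0$ we have $\|[a,h_{Q/r^2}]\|_1\leq2\|a\|_{L^2(X_0)}$. By density, $h_{Q/r^2}$ asymptotically commutes with every $a\in A_0$.

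Take the partition from Lemma \ref{equiv}(2). The element $w1_{E_\alpha}h1_{E_\alpha}w^*$ is the density of the vector functional at $w1_{E_\alpha}y_\alpha\zeta$. This vector is within $\varepsilon|E_\alpha|^{1/2}$ of $1_{\gamma E_\alpha}\zeta$, so
$$\|w1_{E_\alpha}h1_{E_\alpha}w^*-1_{\gamma E_\alpha}h1_{\gamma E_\alpha}\|_1\leq2\varepsilon|E_\alpha|.$$
Apply the $L^1$-contraction $G_{Q^\gamma/r^2}$, use (\ref{cov}), and sum over $\alpha$. The off-diagonal blocks vanish asymptotically, and $\varepsilon$ is arbitrary. Hence
$$\|wh_{Q/r^2}w^*-1_{\gamma E}h_{Q^\gamma/r^2}1_{\gamma E}\|_1\longrightarrow0.$$
The Powers--St{\o}rmer inequality transfers this estimate, and the asymptotic commutation with $A_0$, to square roots. This proves Claim 1.

\emph{Claim 2: with $\xi(r)=h_{1/(4r^2)}^{1/2}$, we have $\lim_K\limsup_r\langle G_{K/r^2}\xi(r),\xi(r)\rangle=0$.}

This expression decreases with $K$. If the claim fails, there are $r_j\to0$ such that $\langle G_{j/r_j^2}\xi(r_j),\xi(r_j)\rangle$ is bounded below. In the Hilbert ultrapower of $L^2(\cC)$, put $\xi_Q=(h^{1/2}_{Q/r_j^2})_j$ and $\mathbf G_Q=(G_{Q/r_j^2})_j$. Along the directed set of all covariances, $\mathbf G_Q$ decreases to a projection $\Pi$. It satisfies $\Pi\mathbf G_Q=\Pi$ and $\Pi\xi_{1/4}\neq0$.

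For $Q\leq Q'$, operator concavity of the square root gives $\xi_{Q'}\geq\mathbf G_{Q'-Q}\xi_Q$. So $0\leq\Pi\xi_Q\leq\Pi\xi_{Q'}$. Positive vectors have non-negative inner products, whence
$$\|\Pi\xi_{Q'}-\Pi\xi_Q\|^2\leq\|\Pi\xi_{Q'}\|^2-\|\Pi\xi_Q\|^2.$$
Thus the bounded net $(\Pi\xi_Q)$ converges to a vector $\eta\neq0$.

The projection $\Pi$ is $A_0$-bimodular, so $\|a\eta\|\leq\|a\|_{L^2(X_0)}$ for $a\in A_0$. By (\ref{cov}) it commutes with $\xi\mapsto w\xi w^*$. Claim 1 then gives $w\eta=\eta w$ for all moves. Lemma \ref{rigid} produces a non-zero $A_0$-central vector in $L^2(\cC)$, which is impossible. This proves Claim 2.

To conclude, put $\Xi(x)=g_{r^2}(\cdot-x)^{1/2}\zeta$. The vector $\Xi\in L^2(V;\cK)$ has squared norm $t=|X_0|\leq1$. It induces the density $h_{1/(4r^2)}$ on $\cC$, because
$$\int g_{r^2}(u-x)^{1/2}g_{r^2}(u'-x)^{1/2}\,dx=e^{-|u-u'|^2/(8r^2)}=\E_{k\sim1/(4r^2)}\,\e_k(u-u').$$
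For any measurable field of unitaries $y(x)\in N$, the vector $\Xi'(x)=y(x)\e_{k/r}\Xi(x)$ induces the conjugate of this density by $\e_{k/r}$. Let $b(k,r)$ be the supremum of $|\langle\Xi',\Xi\rangle|$ over all such fields. The $L^1$-distance between the two densities is then at most $2(t^2-b(k,r)^2)^{1/2}$. By the Powers--St{\o}rmer inequality,
$$\langle\e_{k/r}\,\xi(r)\,\e_{k/r}^*,\xi(r)\rangle\geq t-(t^2-b(k,r)^2)^{1/2}\geq\tfrac12b(k,r)^2.$$
On the other hand, $\int_{X_0}\|m^{x,r}(g_\Sigma\e_k)\|\,dx\leq b(k,r)+o(1)$. The error comes from $V\setminus X_0$, and tends to $0$ with $r$ uniformly in $k$. Now average over $k$ and use Claim 2.\epr

Second, $m$ cannot look flat at small scales. From now on, identify $V$ with $P_n(\R)$ as an $SL_2(\R)$-module, and fix an $O(2)$-invariant Euclidean structure in which the monomials are orthogonal. Let $\Sigma_0$ be its identity covariance, and write $\gamma\Sigma$ for the action on covariances.

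\begin{Prop}\label{notflat}
There is no sequence $s_j\to0$ such that, for all $\gamma\in\Gamma$,
\begin{equation}\label{flat}
\int_{X_0}\big\|m_{s_j^2\gamma\Sigma_0}(x)-m_{s_j^2\Sigma_0}(x)\big\|\,dx\longrightarrow0.
\end{equation}
\end{Prop}

\bpr Suppose there is one. Define $\xi_j\in L^2(X;L^2(N))$ by $\xi_j(x)=1_{X_0}(x)\,m_{s_j^2\Sigma_0}(x)^{1/2}$, so that $\|\xi_j(x)\|_2\leq1$. We form a microlocal defect measure, as in \cite{Ger}. For $a,b\in L^2(X)$ and $f\in C(\Sp)$, set
$$H_f(a,b)=\lim_{L\to\infty}\lim_\omega\sum_{l\in P_n(\Z),\ |l|>L}\nu_l(f)\,\big\langle\widehat{a\xi_j}(l),\widehat{b\xi_j}(l)\big\rangle.$$
For $f\geq0$ and $a=b$ the outer limit is decreasing, so it exists in general. This form is bounded on $L^2(X)$, and it is unchanged when $a$ and $b$ are multiplied by the same character. Hence $H_f(a,b)=\int a\bar b\,\kappa_x(f)\,dx$ for a field of finite positive measures $\kappa_x$, which vanishes outside $X_0$.

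Take a move and the partition from Lemma \ref{equiv}(2). By (\ref{almost}), (\ref{flat}) and the Powers--St{\o}rmer inequality, every $E'\subset E_\alpha$ satisfies
$$\limsup_j\int_{E'}\|\xi_j(\gamma x)-y_\alpha\xi_j(x)y_\alpha^*\|_2^2\,dx\leq2\varepsilon|E'|.$$
Conjugation by $y_\alpha$ preserves the norms of Fourier coefficients, while $\gamma$ permutes the frequencies. So
$$\Big\|\int_{E'}(\kappa_{\gamma x}-\gamma\kappa_x)\,dx\Big\|\leq2\sqrt{2\varepsilon}\,|E'|.$$
As $E'$ and $\varepsilon$ are arbitrary, the field is equivariant. By Lemma \ref{nofield} it is zero.

By Parseval's identity, $H_1(1,1)=0$ implies
$$\lim_{t\to0}\lim_\omega\sup_{|v|\leq t}\|\xi_j(\cdot+v)-\xi_j\|_2=0,$$
with translations taken in the torus. The same then holds for $\xi_j^2$ in $L^1(X;N_*)$. Let $k_t$ be a continuous probability density on the torus, supported in the ball of radius $t$. We obtain $\lim_t\lim_\omega\|k_t*\xi_j^2-\xi_j^2\|_1=0$.

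For fixed $t$, the functions $k_t*\xi_j^2$ converge pointwise and boundedly to $k_t*(m|_{X_0})$. Hence $k_t*(m|_{X_0})$ is Cauchy in $L^1(X;N_*)$ as $t\to0$. Its limit is a density for $m$ on $X_0$, contradicting Lemma \ref{equiv}(1).\epr

\section{Entropy at small scales}

\subsection{The case of equality}

Let $\mu$ be a channel and $\Sigma>0$. Give $V$ the Euclidean structure for which $\Sigma=1$. We call an orthonormal basis \emph{splitting} if $I_\mu(1;\frac12P,\frac12(1-P))=0$ for the orthogonal projection $P$ onto each of its axes.

\begin{Prop}\label{gauss}
Assume that there are two splitting bases, and that some vector of the second has no zero coordinate in the first. If $\inf_k\|\mu(g_\Sigma\e_k)\|=0$, then $\mu$ has a density on $V$.
\end{Prop}

\bpr Put $\varphi=\mu_1(0)$ and $\psi_v=\mu_{1/2}(v)$. Reduce $\mu$ as in section \ref{entropy}, so that the cocycles $[\psi_v:\varphi]_t$ generate $\cM$. Decompose $(\cM,\varphi)$ into factors $(\cM_z,\varphi_z)$ over a probability space. The first step follows the known description of equality in strong subadditivity \cite{HJPW,JP}.

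Fix an axis of a splitting basis, and write $v=v_1+v_2$ accordingly. Equality holds in (\ref{ssa}). By Petz's theorem,
$$[\psi_v:\psi^2_{v_2}]_t=[\psi^1_{v_1}:\varphi]_t=:a_t(v_1)$$
for almost all $v$, hence for all $v$ by continuity. With $b_t(v_2)=[\psi^2_{v_2}:\varphi]_t$, we get $[\psi_v:\varphi]_t=a_t(v_1)b_t(v_2)$.

Now $a$ is a cocycle both for $\sigma^\varphi$ and for $\operatorname{Ad}b\circ\sigma^\varphi$. So $b_s$ commutes with $\sigma_s^\varphi(a_t)=a_s^*a_{s+t}$ for all $t$. Taking $t=-s$ first, we see that $b_s$ commutes with every $a_t$. The algebras $\cM^1$ and $\cM^2$, generated by the $a_t(v_1)$ and by the $b_t(v_2)$, therefore commute. They are $\sigma^\varphi$-invariant and together they generate $\cM$.

In almost every $\cM_z$ they give commuting factors $\cM^1_z,\cM^2_z$, with $\varphi_z$-preserving expectations. The expectation onto one of them sends the other to the scalars. Thus $\cM_z=\cM_z^1\ovt\cM_z^2$, and $\varphi_z$ is a product state. Comparing cocycles, for almost every $(z,v)$ we get
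\begin{equation}\label{product}
\psi_{v,z}=\big(\psi^1_{v_1,z}|_{\cM_z^1}\big)\otimes\big(\psi^2_{v_2,z}|_{\cM_z^2}\big).
\end{equation}

A Gaussian computation gives $\mu(g_\Sigma\e_k)=e^{|k|^2/2}\,\E_{v\sim1/2}(e^{2ik(v)}\psi_v)$. Set
$$\Phi_z(k)=e^{|k|^2/2}\,\big\|\E_{v\sim1/2}(e^{2ik(v)}\psi_{v,z})\big\|.$$
This function is continuous and even, and $\Phi_z(0)=1$. Positivity of $\mu$ and $|\e_k|=1$ give $\Phi_z\leq1$. By (\ref{product}), applied to every axis, $\Phi_z$ is a product of functions of the separate coordinates in each of the two bases.

Let $O$ be the component of $\{\Phi_z>0\}$ containing $0$. On $O$, the distributional Hessian of $\log\Phi_z$ is diagonal in both bases. By the assumption on the bases, it is a scalar distribution times the identity. That distribution is constant, because $d\geq2$ and $\partial_{i'}\partial_i^2\log\Phi_z=0$ for $i\neq i'$. Hence $\Phi_z(k)=e^{-\delta(z)|k|^2}$ on $O$, with $\delta(z)\geq0$. By continuity $O$ has no boundary, so this holds for all $k$. We obtain
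$$\|\mu(g_\Sigma\e_k)\|=\int e^{-\delta(z)|k|^2}\,dz.$$

The last assumption forces $\delta>0$ almost everywhere. Partition the centre into countably many pieces, on each of which $\delta$ has a positive lower bound. On each piece, the Fourier transform of the vector measure $\mu(g_\Sigma\,\cdot)$ is integrable in norm, so Fourier inversion gives a density. These densities are positive and their total masses add up to $1$. Their sum, divided by $g_\Sigma$, is a density for $\mu$.\epr

\subsection{A convex function on the hyperbolic plane}

\begin{Prop}\label{finite}
Some non-zero projection of $A_0$ has finite trace in $\cC$.
\end{Prop}

\bpr Assume the contrary. We will contradict Proposition \ref{notflat}.

\medskip
\emph{Step 1: tangent channels.} Let $\lambda_j$ be the probability measure $dr/(jr)$ on $[e^{-2j},e^{-j}]$. The direct integral of the $m^{x,r}$ against $|X_0|^{-1}dx\,d\lambda_j(r)$ is a channel, for an algebra isomorphic to $L^\infty(X_0\times[0,1])\ovt N$. Let $\mu$ be the ultraproduct of these channels.

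After cutting by the support, the centre of its algebra contains a normal copy of $L^\infty(X_0)$. Reduce $\mu$, keeping this copy, and disintegrate over it. We get channels $\mu^x$, $x\in X_0$. For $E\subset X_0$ they satisfy
\begin{align}
\int_E\|\mu^x(f)\|\,dx&=\lim_\omega\int_E\int\|m^{x,r}(f)\|\,d\lambda_j(r)\,dx,\label{norms}\\
\int_E\chi_{\mu^x}(\Sigma,\Sigma')\,dx&=\lim_\omega\int_E\int\chi_{m^{x,r}}(\Sigma,\Sigma')\,d\lambda_j(r)\,dx.\label{chis}
\end{align}
Since channels are contractions, we may integrate (\ref{norms}) over a bounded $L^1$-continuous family of functions $f$, against any probability measure, and exchange this integral with $\lim_\omega$.

\medskip
\emph{Step 2: the entropy function.} For $\Sigma\leq\Sigma'\leq\Sigma''$, Donald's identity gives
$$\chi_{m^{x,r}}(\Sigma,\Sigma'')=\chi_{m^{x,r}}(\Sigma',\Sigma'')+\E_{v\sim\Sigma''-\Sigma'}\,\chi_{m^{x+rv,r}}(\Sigma,\Sigma').$$
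The integrands are bounded by (\ref{bound}), so the translation by $rv$ disappears in (\ref{chis}). Hence $\chi_{\mu^x}$ is additive along chains. For almost every $x$ this holds on a countable dense set of chains, and then on all chains by continuity.

Covariances form a directed set. So there is a function $F_x$ on it, normalized by $F_x(\Sigma_0)=0$, with
$$\chi_{\mu^x}(\Sigma,\Sigma')=F_x(\Sigma')-F_x(\Sigma).$$
The measures $\lambda_j$ are asymptotically invariant under dilations. Thus $\chi_{\mu^x}(t\Sigma,t\Sigma')=\chi_{\mu^x}(\Sigma,\Sigma')$, and there is a constant $\alpha_x$ such that
\begin{equation}\label{homog}
F_x(t\Sigma)=F_x(\Sigma)+\alpha_x\log t.
\end{equation}

Let $(\gamma,E,w)$ be a move. By (\ref{almost}), Lemma \ref{cont} and the unitary invariance of $D$, the difference $\chi_{m^{\gamma x,r}}(\gamma\Sigma,\gamma\Sigma')-\chi_{m^{x,r}}(\Sigma,\Sigma')$ tends to $0$ with $r$, almost everywhere on $E$. Therefore
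\begin{equation}\label{Fequiv}
F_{\gamma x}\circ\gamma-F_x\ \text{ is constant, for almost every }x\in E.
\end{equation}

\emph{Step 3: convexity.} Fix any basis of $V$. For $a\in\R^d$, let $f(a)$ be the value of $F_x$ at the covariance $\operatorname{diag}(e^{a_0},\dots,e^{a_n})$. By (\ref{bound}), $f$ is Lipschitz. By (\ref{ssa}), $\partial_i\partial_{i'}f\leq0$ for $i\neq i'$, in the sense of distributions. By (\ref{homog}), each row of the Hessian of $f$ has sum zero. So in any direction $b\in\R^d$,
\begin{equation}\label{convex}
\partial_b^2f=-\sum_{i<i'}(b_i-b_{i'})^2\,\partial_i\partial_{i'}f\ \geq\ 0,
\end{equation}
and $f$ is convex.

Suppose moreover that $f$ is constant on a line whose direction $b$ has pairwise distinct coordinates. Then $f$ is bounded, hence constant, on every parallel line. By (\ref{convex}) all its mixed derivatives vanish, and $f$ is affine.

\medskip
\emph{Step 4: two splitting bases.} The orbit $\Hy=SL_2(\R)\Sigma_0$ is a $\Gamma$-invariant copy of the hyperbolic plane, with boundary $\mathbb P^1(\R)\subset\Sp$. The endpoints of a geodesic determine two linear forms. In the basis of monomials of degree $n$ in these forms, the geodesic is a line of diagonal covariances, with direction $b_i=n-2i$. So $F_x$ is convex on $\Hy$.

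Let $C_x\subset\Hy$ be the closed convex set where $F_x|_\Hy$ attains its minimum. We claim that $C_x$ has infinitely many boundary points at infinity, for almost every $x$. In all other cases, $F_x$ determines a probability measure on $\Sp$:
\begin{itemize}
\item If $C_x$ is non-empty and bounded, take the visual measure from its circumcentre.
\item If $C_x$ is unbounded, with finitely many points at infinity, take the uniform measure on them.
\item If $C_x$ is empty, the closures of the non-empty sublevel sets in $\Hy\cup\partial\Hy$ meet in a non-empty subset of $\partial\Hy$. This is a single point, since otherwise a geodesic would lie in all these sublevel sets. Take the Dirac mass there.
\end{itemize}
This assignment is measurable and $\Gamma$-equivariant, and it ignores additive constants. The claim now follows from (\ref{Fequiv}) and Lemma \ref{nofield}.

Consequently $C_x$ contains two complete geodesics with four distinct endpoints, crossing at a point $\Sigma(x)$. Normalize their monomial bases to be orthonormal for $\Sigma(x)$. By Step 3, both bases are splitting for $\mu^x$. The $n$-th power of an endpoint of the second geodesic has no zero coordinate in the first basis.

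\medskip
\emph{Step 5: conclusion.} Fix $\Sigma$. Proposition \ref{decay} and (\ref{norms}) show that $\inf_k\|\mu^x(g_\Sigma\e_k)\|=0$ for almost every $x$. This infimum is continuous in $\Sigma$. So for almost every $x$ it vanishes for all $\Sigma$, in particular for $\Sigma(x)$. By Proposition \ref{gauss}, almost every $\mu^x$ has a density.

By dominated convergence it follows that, for every $\gamma$,
$$\lim_{t\to0}\int_{X_0}\int_{|u|\leq1}\big\|\mu^x_{t^2\gamma\Sigma_0}(u)-\mu^x_{t^2\Sigma_0}(u)\big\|\,du\,dx=0.$$
Apply (\ref{norms}), noting that $(m^{x,r})_\Sigma(u)=m_{r^2\Sigma}(x+ru)$. The translation by $ru$ again disappears in the limit, and we get
$$\lim_{t\to0}\lim_\omega\int\int_{X_0}\big\|m_{(tr)^2\gamma\Sigma_0}(x)-m_{(tr)^2\Sigma_0}(x)\big\|\,dx\,d\lambda_j(r)=0.$$
Sum this over larger and larger finite subsets of $\Gamma$. A diagonal choice of $s=tr$ yields a sequence satisfying (\ref{flat}), contrary to Proposition \ref{notflat}.\epr

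\section{Haagerup subalgebras}

\noindent\textbf{Proof of Theorem \ref{main}}: If $N$ is transverse, apply Proposition \ref{transverse}. The two alternatives exclude each other, since the Haagerup property passes to corners.

Assume that $N$ is not transverse. By Proposition \ref{finite}, there is a non-null $X_1\subset X_0$ such that $\cC_1=1_{X_1}\cC1_{X_1}$ is finite. This algebra is the commutant of $N$ on $\cK_1=1_{X_1}\cK$, so it is of type $II_1$. Its subalgebra $L^\infty(X_1)$ is maximal abelian. It therefore contains the centre, as well as projections of centre-valued trace $2^{-k}$ for every $k$ \cite{Kad}. After shrinking $X_1$, we may thus assume that the centre-valued dimension of $\cK_1$ over $N$ is at most $1$. Then
$$\cK_1\simeq L^2(N)p$$
as left $N$-modules, for a non-zero projection $p\in N$. In particular, $L^2(M)$ has a non-zero $N$-$A$-subbimodule of finite dimension over $N$. This means that $A\prec N$.

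The isomorphism above identifies $\cC_1$ with the opposite of $pNp$. It carries $L^\infty(X_1)$ to a maximal abelian subalgebra $B\subset pNp$. By Lemma \ref{rigid}, the inclusion $L^\infty(X_1)\subset\cC_1$ is rigid. Hence so is $B\subset pNp$.

It remains to see that $B$ is regular. Apply rigidity to the compressions of the maps $\Theta_i$ to $pNp$. For every $\varepsilon>0$, we get a finite set $F\subset\Gamma$ such that every unitary of $B$ is within $\varepsilon$ of $\bigoplus_{\gamma\in F}u_\gamma L^2(A)$. By Popa's criterion, $Bp'\prec A$ for every non-zero projection $p'\in B'\cap pMp$.

Consider the closed span of the $B$-$A$-subbimodules of $pL^2(M)$ which are finitely generated over $A$. Since $A$ is regular, this span is a right $M$-module. So it equals $p''L^2(M)$ for a projection $p''\in B'\cap pMp$, and the previous paragraph gives $p''=p$. Project onto $p\cK_1\simeq L^2(pNp)$. We find that $L^2(pNp)$ is spanned by $B$-bimodules which are finitely generated on the right. Thus $B$ is quasi-regular, and a quasi-regular maximal abelian subalgebra is a Cartan subalgebra (section 1.4 of \cite{Pop}; see also \cite{PS}).\epr

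\noindent\textbf{Proof of Corollary \ref{cor1}}: Write the subalgebra as the direct sum of an amenable algebra and an algebra without amenable direct summand. The first is Haagerup, and Theorem \ref{main} applies to the second. For a factor, a rigid Cartan subalgebra of a corner amplifies to a rigid Cartan subalgebra of the whole factor (section 4 of \cite{Pop}).\epr

\noindent\textbf{Proof of Corollary \ref{cor2}}: 1. Suppose that $Q$ is not amenable. Let $z\neq0$ be a central projection such that $Qz$ has no amenable direct summand. If $a_j$ are unitaries of $Q\cap A$ tending weakly to $0$, then $\|E_A(a_jz)\|_2=\|E_A(z)\|_2>0$. So $Qz$ is not transverse, and $Q$ is not Haagerup. The same reasoning applies to every subalgebra containing $Q$, which gives the statement on maximality.

2. No subalgebra containing $Q$ has an amenable direct summand. By Theorem \ref{main}, such a subalgebra is Haagerup if and only if it is transverse.\epr

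\end{document}
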